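# The worst-case error of flocking and decentralized SGD: exact constants and bounds beyond the spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pu and Garcia bounded the error of flocking-based stochastic optimization in terms of the spectral gap of the network. The best later bounds, for decentralized SGD, use the whole spectrum. We determine the worst-case error itself. For the Pu–Garcia model on any vertex-transitive graph we find the exact constant, and the exact coupling strength at which decentralization costs nothing. For arbitrary graphs, both in that model and for discrete-time decentralized SGD, we prove upper and lower bounds on the mean squared error that match up to a constant times the logarithm of the condition number. The answer is not spectral: two networks on $N$ nodes with the same spectrum can have errors that differ by a factor of order $\sqrt N$.

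## 1. Setting and previous results

Let $\mathcal F_m$ be the class of $\kappa$-strongly convex functions on $\mathbb R^m$ with $\mu$-Lipschitz gradient. Put $\delta=\mu-\kappa$ and $Q=\mu/\kappa$, and let $x^*$ denote the minimizer.

We write $|\cdot|$ for the Euclidean norm and $\|X\|=(\mathbb E|X|^2)^{1/2}$. A bar, or $\operatorname{av}$, denotes the average over the $N$ nodes. Matrices of size $N\times N$ act on the node index. Inequalities and arithmetic on vectors in $\mathbb R^N$ are entrywise.

### Flocking

After a linear time change, the model of Pu and Garcia [1] for convex objectives is

$$dy_i=-\big(\nabla f(y_i)+(Ay)_i\big)\,dt+\sqrt{2\theta}\,dB_i,\qquad i=1,\dots,N. \tag{1}$$

Here $A=aL$, where $a>0$ is the attraction strength and $L$ is the Laplacian of a connected graph. In their notation $2\theta=\tau^2\tilde\gamma$. The eigenvalues of $A$ are $0=\alpha_1<\alpha_2\le\dots\le\alpha_N$.

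The centralized method with $N$ samples per step has worst-case long-run mean squared error $m\theta/(\kappa N)$. Define the ratio

$$\rho(f)=\frac{\kappa N}{m\theta}\lim_{t\to\infty}\|\bar y_t-x^*\|^2 .$$

The main theorem of [1] (Theorem 2 there) gives

$$\rho(f)\le 1+\frac{\delta(N-1)}{\alpha_2}, \tag{2}$$

with a transient term decaying like $e^{-2\kappa t}$. The sequel [2] treats an asynchronous discrete version, again through the spectral gap.

### Decentralized SGD

The standard discrete counterpart of (1) is

$$X_{i,t+1}=\sum_j W_{ij}\big(X_{j,t}-\eta\nabla f_j(X_{j,t})-\eta\xi_{j,t}\big). \tag{3}$$

We make the following assumptions throughout.

- $W$ is symmetric and stochastic, $X_0$ is deterministic, and $\nu:=\eta\mu\in(0,1]$.
- The functions $f_i\in\mathcal F_m$ share the minimizer $x^*$. The setting of [1] is $f_i=f$.
- The noise has mean zero given the past. It satisfies $\|\xi_{i,t}\|\le\sigma$ with $\sigma>0$, and $\mathbb E\langle\xi_{i,t},\xi_{j,t}\rangle=0$ for $i\ne j$.

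Koloskova et al. [3] analyzed (3) through the spectral gap. Vogels, Hendrikx and Jaggi [4] introduced, with a free decay parameter in place of $1-\nu$, the matrix

$$M=\nu\sum_{t\ge1}(1-\nu)^{t-1}W^{2t}=\nu W^2\big(I-(1-\nu)W^2\big)^{-1}.$$

They proved rates in terms of the "effective number of neighbors" $N/\operatorname{tr}M$. Their main theorem replaces this by $1/\max_iM_{ii}$ when the diagonal of $M$ is not constant.

Takezawa, Koloskova and Stich [5] proved rates in terms of all eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_N>-1$ of $W$. Converted to squared distance, the noise terms of their strongly convex rate after $T$ steps are, up to constants and logarithms, the right side of

$$S:=\frac{\eta\sigma^2}{\kappa N}\operatorname{tr}M\ \le\ \frac{\eta\sigma^2}{\kappa N}\Big(1+\eta\mu\sum_{k\ge2}\frac{\lambda_k^2}{1-\lambda_k^2}\Big) \tag{4}$$

at $\eta=1/(\kappa T)$. We use the smaller quantity $S$ as the benchmark for these spectral bounds. The papers [3–5] also cover heterogeneous data and other noise assumptions, and [3, 5] bound function values. Our comparisons concern the distance to a common minimizer, as in [1].

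With bounded third derivatives, [6] gives small-step expansions of the stationary bias and variance, and [7] approximates individual iterates using return probabilities. Lower bounds are known for local SGD [8], and for gradient tracking on a particular family of networks [9]. I know of no earlier matching lower bound for (1) or (3) that holds on every network.

## 2. New results

### The exact constant

**Theorem 1.** Consider (1) with $f\in\mathcal F_m$.

**(a)** On every graph,

$$\rho(f)\le 1+\frac1\mu\sum_{k\ge2}\big(\sqrt{\mu+\alpha_k}-\sqrt{\kappa+\alpha_k}\big)^2\le 1+\frac{\delta^2}{4\mu}\sum_{k\ge2}\frac1{\kappa+\alpha_k}.$$

**(b)** On every vertex-transitive graph,

$$\sup_{m}\sup_{f\in\mathcal F_m}\rho(f)=\Psi:=1+\frac1\mu\max_{\kappa\le s\le\mu}\,(s-\kappa)\Big[(\mu-s)\sum_{k\ge2}\frac1{s+\alpha_k}-1\Big].$$

The supremum over $m$ equals the limit as $m\to\infty$. In particular, flocking has exactly the centralized worst-case error in all dimensions if and only if

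$$\delta\sum_{k\ge2}\frac1{\kappa+\alpha_k}\le1. \tag{5}$$

**(c)** On every graph, for deterministic $y_0$ and all $t\ge0$,

$$\|\bar y_t-x^*\|\le\sqrt{\frac{m\theta\rho(f)}{\kappa N}}+e^{-\kappa t}\Big(\sqrt{\operatorname{av}|y_{i,0}-x^*|^2}+\sqrt{m\theta/\kappa}\Big).$$

For example, on a cycle $\sum_{k\ge2}\alpha_k^{-1}=(N^2-1)/(12a)$. So $a\ge\delta N^2/12$ gives no loss at all. Bound (2) needs $a$ of order $\delta N^3$ to give even a constant-factor loss.

### Arbitrary networks

For (3), define the local noise scales

$$r_i=\sqrt{\eta\sigma^2M_{ii}/\mu}.$$

Let $b\in[0,\infty)^N$ solve

$$b=W\Big[\Big(1-\frac{\eta\kappa}4\Big)b+\frac{\eta\mu}4\,\frac{r^2}{b+r}\Big],\qquad\text{and put }\ \beta=\operatorname{av}(b). \tag{6}$$

Lemma 5 shows that $b$ exists and is unique, and that

$$\tfrac12\sqrt Q\,\bar r\ \le\ \beta\ \le\ \min\{\sqrt S,\ Q\bar r\}. \tag{7}$$

**Theorem 2.** Consider (3) with any $W$.

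**(a) Upper bound.** For all $t$,

$$\|\bar X_t-x^*\|\le 9\beta+(1-\eta\kappa/2)^t\operatorname{av}|X_{i,0}-x^*|.$$

Each node satisfies $\limsup_t\|X_{i,t}-x^*\|\le 9b_i+r_i$.

**(b) Lower bounds.** Let $m\ge2$ and $Q\ge2$, and let the noise be i.i.d. $\mathcal N(0,\sigma^2I/m)$. Put $J=\lceil\frac12\log_2(2Q)\rceil$. Then $\lim_t\|\bar X_t-x^*\|$ is at least

1. $\beta/(1536\sqrt J)$, for a common objective $f_i=f$ depending only on $\kappa,\mu,m$;
2. $\sqrt Q\,\bar r/120$, for another such common objective;
3. $\beta/192$, for suitable $f_i$ with a common minimizer.

Thus, for $m\ge2$ and $Q\ge2$, the worst-case mean squared error with a common objective lies between $c\beta^2/\log Q$ and $81\beta^2$, where $c>0$ is universal. This holds for every network and every step size $\eta\le1/\mu$. The logarithm disappears when $M$ has constant diagonal, because then $S=Q\bar r^2$. It also disappears when the nodes need only share a minimizer.

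By (7), our bound never exceeds $81S$. For fixed $Q\ge2$, the true worst-case error has order

$$\frac{\eta\sigma^2}{\kappa}\Big(\frac1N\sum_i\sqrt{M_{ii}}\Big)^2,\qquad\text{whereas}\qquad S=\frac{\eta\sigma^2}{\kappa}\cdot\frac1N\sum_iM_{ii}.$$

So linear speed-up, meaning error $O(\eta\sigma^2/(\kappa N))$, holds if and only if $\sum_i\sqrt{M_{ii}}=O(\sqrt N)$. No spectral quantity can capture this, as the next result shows.

**Corollary 3.** Let $N=n^2$, $m\ge2$, $Q\ge2$ and $\eta\le1/\mu$. There are two connected mixing matrices with identical eigenvalues whose worst-case long-run mean squared errors, for a common objective, are respectively

$$\ge\ \frac{\eta\sigma^2}{3\cdot120^2\,\kappa\sqrt N}\qquad\text{and}\qquad\le\ \frac{324\,Q\,\eta\sigma^2}{\kappa N}.$$

On the second network, Theorem 2 therefore beats every valid bound that sees only the spectrum of $W$, by a factor of order at least $\sqrt N/Q$.

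The same characterization holds in the original model.

**Corollary 4.** For (1) on any graph, put $r_i^2=2m\theta[(\mu I+2A)^{-1}]_{ii}$. Let $b\ge0$ be the unique solution of

$$(\kappa I+4A)b=\frac{\mu r^2}{b+r},$$

and put $\beta=\operatorname{av}(b)$. Then $\lim_t\|\bar y_t-x^*\|\le9\beta\le9Q\bar r$ for all $f\in\mathcal F_m$. For $m\ge2$ and $Q\ge2$, lower bounds 1 and 2 of Theorem 2(b) also hold.

For example, take a clique with $n=\lfloor\sqrt N\rfloor$ pendant vertices attached, and $a=\kappa=1$, $\mu=2$. Deleting edges can only increase the diagonal of $(2I+2L)^{-1}$. Deleting the pendant edges shows that this diagonal is at most $1/(N-n)$ on the clique and at most $1/2$ elsewhere. Hence the mean squared error is $O(m\theta/N)$. Bound (2) gives only order $m\theta$, because $\alpha_2=O(1)$.

**What remains open.** I have not determined the exact constant on graphs that are not vertex-transitive. I also do not know whether the factor $\sqrt J$ in lower bound 1 can be removed.

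## 3. Preliminaries

From now on $x^*=0$ and all objectives vanish there. We use these standard facts [10] for $f\in\mathcal F_m$:

$$\langle\nabla f(y)-\kappa y,\ \mu y-\nabla f(y)\rangle\ge0,\qquad \langle\nabla f(y),y\rangle\ge f(y)+\frac{|\nabla f(y)|^2}{2\mu}. \tag{8}$$

Also, the map $y\mapsto y-\eta\nabla f(y)$ is $(1-\eta\kappa)$-Lipschitz for $\eta\le1/\mu$.

Our lower bounds use an asymmetric objective to turn noise into bias. Glasgow, Yuan and Ma [8] used this idea with one-dimensional piecewise quadratics. We use circular cones, which also capture the dependence on $Q$.

Write $y=(x,z)\in\mathbb R\times\mathbb R^{m-1}$. For $\varepsilon>0$ let

$$C_\varepsilon=\{|z|\le\varepsilon x\},\qquad h_\varepsilon(y)=\tfrac12\operatorname{dist}(y,C_\varepsilon)^2.$$

The function $h_\varepsilon$ is convex. By Moreau's decomposition, $v=\nabla h_\varepsilon(y)$ is the projection of $y$ onto the polar cone $\{\varepsilon|v_z|\le-v_x\}$. In particular, $\nabla h_\varepsilon$ is 1-Lipschitz. So for any probability weights $\omega_j$, the function

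$$f=\tfrac\kappa2|\cdot|^2+\delta\sum_j\omega_jh_{\varepsilon_j} \tag{9}$$

belongs to $\mathcal F_m$ and has minimizer $0$.

Membership in the polar cone gives $-v_x\ge\varepsilon|v|/\sqrt{1+\varepsilon^2}$. The function $|z|-\varepsilon x$ is $\sqrt{1+\varepsilon^2}$-Lipschitz and nonpositive on $C_\varepsilon$. Hence $|v|=\operatorname{dist}(y,C_\varepsilon)\ge(|z|-\varepsilon x)_+/\sqrt{1+\varepsilon^2}$. Together these give

$$-\partial_xh_\varepsilon(x,z)\ge\tfrac\varepsilon2\,(|z|-\varepsilon x)_+\qquad(0<\varepsilon\le1). \tag{10}$$

## 4. Proof of Theorem 1

Replacing $f(y)$ by $f(\sqrt\theta y)/\theta$, we may assume $\theta=1$. Then (1) is the Langevin diffusion of the $\kappa$-strongly convex function

$$H(y)=\sum_if(y_i)+\tfrac12\sum_{i,j}A_{ij}\langle y_i,y_j\rangle.$$

Its stationary law is $\pi\propto e^{-H}$. Since $\nabla H$ is Lipschitz and $\pi$ has Gaussian tails, we may integrate by parts, with second derivatives defined almost everywhere.

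**Part (c).** Let $Y_t$ be a stationary solution driven by the same Brownian motion. Strong convexity gives $|y_t-Y_t|\le e^{-\kappa t}|y_0-Y_0|$. Also $\kappa\|Y_0\|^2\le\mathbb E\langle\nabla H(Y_0),Y_0\rangle=mN$. This proves (c), and shows that $\rho(f)$ can be computed under $\pi$. All expectations in the rest of this section are under $\pi$.

**Upper bounds.** Let $\phi_k$ be orthonormal eigenvectors of $A$, with $\phi_1=\mathbf 1/\sqrt N$. Put

$$\hat y_k=\sum_i\phi_k(i)y_i,\qquad u_k=\sum_i\phi_k(i)\nabla f(y_i)+\alpha_k\hat y_k,\qquad v_k=\frac{\|\hat y_k\|^2}m.$$

Then $u_k$ is the gradient of $H$ with respect to $\hat y_k$, and $\rho(f)=\kappa v_1$. Integration by parts gives

$$\mathbb E\langle u_k,\hat y_k\rangle=m,\qquad \|u_k\|^2=m(s_k+\alpha_k), \tag{11}$$

where

$$s_k=\frac1m\sum_i\phi_k(i)^2\,\mathbb E\Delta f(y_i)\in[\kappa,\mu].$$

Cauchy–Schwarz applied to (11) gives the Cramér–Rao inequality $v_k\ge1/(s_k+\alpha_k)$.

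Sum the first inequality in (8) over the nodes and pass to the eigenbasis:

$$\sum_k\big\langle u_k-(\kappa+\alpha_k)\hat y_k,\ (\mu+\alpha_k)\hat y_k-u_k\big\rangle\ge0.$$

Taking expectations and using (11),

$$\sum_k\big[\kappa+\mu+\alpha_k-s_k-(\kappa+\alpha_k)(\mu+\alpha_k)v_k\big]\ge0.$$

Inserting the lower bound on $v_k$ for $k\ge2$ gives

$$\mu\rho(f)\le\kappa+\mu-s_1+\sum_{k\ge2}\frac{(s_k-\kappa)(\mu-s_k)}{s_k+\alpha_k}. \tag{12}$$

The $k$-th summand equals

$$(\kappa+\alpha_k)+(\mu+\alpha_k)-(s_k+\alpha_k)-\frac{(\kappa+\alpha_k)(\mu+\alpha_k)}{s_k+\alpha_k}.$$

By the arithmetic–geometric mean inequality, it is at most $(\sqrt{\mu+\alpha_k}-\sqrt{\kappa+\alpha_k})^2\le\delta^2/(4(\kappa+\alpha_k))$. Since $s_1\ge\kappa$, part (a) follows.

On a vertex-transitive graph all the $y_i$ have the same law, so all the $s_k$ are equal. Then (12) gives $\rho(f)\le\Psi$.

**Sharpness in (b).** If $\delta=0$, then $f=\frac\kappa2|\cdot|^2$ and $\rho(f)=1=\Psi$. Otherwise fix $s\in(\kappa,\mu)$ and set

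$$c=\sqrt{\frac{(s-\kappa)(\mu-s)}{\kappa\mu}},\qquad\varepsilon=\frac{\mu-s}{\mu c},\qquad f=\tfrac\kappa2|\cdot|^2+\delta h_\varepsilon.$$

We have $f(x,z)=\varphi(x,|z|)$, where $\varphi$ is the same function in dimension two. The map $\nabla\varphi$ is $\mu$-Lipschitz and positively homogeneous of degree one. In the decomposition

$$\delta\,(c,1)=(\mu c,\ \mu-s)+(-\kappa c,\ s-\kappa),$$

the two vectors on the right are orthogonal. The first lies in $C_\varepsilon$ and the second in its polar. Hence $\delta\nabla h_\varepsilon(c,1)=(-\kappa c,s-\kappa)$, and

$$\nabla\varphi(c,1)=(0,s). \tag{13}$$

Now let $m\to\infty$. Implied constants below do not depend on $m$. Write $y_i=(x_i,z_i)$, and put $p=\mathbb Ex_i$ and $R=\mathbb E|z_i|>0$. By transitivity these do not depend on $i$.

The Brascamp–Lieb inequality [11] gives $\operatorname{Var}_\pi F\le1/\kappa$ for every 1-Lipschitz $F$. Applying it to $x_i$ and $|z_i|$ gives

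$$\|\nabla\varphi(x_i,|z_i|)-\nabla\varphi(p,R)\|=O(1). \tag{14}$$

Since $\mathbb Eu_1=0$, transitivity gives $\mathbb E\nabla f(y_i)=0$. Therefore $\partial_1\varphi(p,R)=O(1)$.

Put $s'=\partial_2\varphi(p,R)/R$. This lies in $[\kappa,\mu]$, because $\varphi$ is even in its second argument. We have $\nabla_zf(y_i)=\partial_2\varphi(x_i,|z_i|)\,z_i/|z_i|$. So (14) and $\operatorname{Var}|z_i|\le1/\kappa$ give

$$\|\nabla_zf(y_i)-s'z_i\|=O(1).$$

Integration by parts in the last $m-1$ coordinates $\hat z_k$ of $\hat y_k$ now gives

$$m-1=(s'+\alpha_k)\|\hat z_k\|^2+O(\|\hat z_k\|).$$

Consequently,

$$\|\hat z_k\|^2=\frac m{s'+\alpha_k}+O(\sqrt m),\qquad NR^2=\sum_{k\ge1}\frac m{s'+\alpha_k}+O(\sqrt m).$$

Thus $R\to\infty$, and homogeneity gives $\partial_1\varphi(p/R,1)\to0$. Strong convexity and (13) imply $p/R\to c$. It follows that $s'=\partial_2\varphi(p/R,1)\to s$. Finally,

$$\rho(f)\ge\frac\kappa m\big(Np^2+\|\hat z_1\|^2\big)\longrightarrow\kappa c^2\sum_{k\ge1}\frac1{s+\alpha_k}+\frac\kappa s.$$

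The limit equals

$$\frac1\mu\Big[\kappa+\mu-s+\sum_{k\ge2}\frac{(s-\kappa)(\mu-s)}{s+\alpha_k}\Big].$$

Its supremum over $s\in(\kappa,\mu)$ is $\Psi$.

The bracket in the definition of $\Psi$ is nonincreasing in $s$. So $\Psi=1$ exactly when that bracket is nonpositive at $s=\kappa$, which is (5). ∎

## 5. Proof of Theorem 2(a)

The matrix $M$ is symmetric and stochastic, with eigenvalues in $[0,1]$. In particular $M_{ii}\ge1/N$, so $r>0$. Note also that $\eta^2\sigma^2M_{ii}=\nu r_i^2$.

**Lemma 5.** Equation (6) has a unique nonnegative solution. With $\Phi=r^2/(b+r)$, it satisfies (7) and

$$\mu\operatorname{av}(\Phi)=\kappa\beta,\qquad b\ge\tfrac18Mr. \tag{15}$$

*Proof.* On $[0,\infty)$, the function $u\mapsto(1-\eta\kappa/4)u+\frac\nu4r_i^2/(u+r_i)$ has derivative in $[\frac12,1-\eta\kappa/4]$. The right side of (6) is therefore a sup-norm contraction of $[0,\infty)^N$, and has a unique fixed point. Averaging (6) gives the identity in (15).

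Since $\Phi\ge r-b$ and $\eta\kappa\le\nu$, we have $b\ge W[(1-\nu/2)b+\nu r/4]$. Iterate this, keep only the even powers of $W$, and use $(1-\nu/2)^2\ge1-\nu$:

$$b\ge\frac\nu4\sum_{t\ge1}(1-\nu/2)^{2t-1}W^{2t}r\ge\frac18Mr.$$

We turn to (7). The inequality $\Phi\le r$ gives $\beta\le Q\bar r$. Cauchy–Schwarz gives $\operatorname{av}(\Phi)\ge\bar r^2/(\beta+\bar r)$. Thus $\beta(\beta+\bar r)\ge Q\bar r^2$, which forces $\beta\ge\frac12\sqrt Q\,\bar r$.

Finally, put $\eta'=\eta/4$. Since $\Phi\le r$ and $(b+r)\Phi=r^2$,

$$\big((1-\eta'\kappa)b+\eta'\mu\Phi\big)^2\le(1-\eta'\kappa)^2b^2+\eta'\mu(2-\eta'\kappa)r^2.$$

The matrix $W$ does not increase Euclidean norms, so (6) gives $\operatorname{av}(b^2)\le Q\operatorname{av}(r^2)=S$. Hence $\beta\le\sqrt S$. ∎

The proof of the upper bound splits off the part of the noise that mixing removes quickly. It then compares the remaining error with $b$ one node at a time.

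**Step 1: splitting the noise.** Define

$$D_0=0,\qquad D_{t+1}=W\big(D_t-\eta(I-M)\xi_t\big),\qquad Y_t=X_t-D_t.$$

Then $\bar D_t=0$, so $\bar X_t=\bar Y_t$. Also $Y_{t+1}=WU_t$, where

$$U_{i,t}=Y_{i,t}-\eta\nabla f_i(Y_{i,t}+D_{i,t})-\eta(M\xi_t)_i.$$

An eigenvalue $\lambda$ of $W$ corresponds to the eigenvalue $w=\nu\lambda^2/(1-(1-\nu)\lambda^2)$ of $M$. If $\lambda^2=1$, then $w=1$. Otherwise,

$$\sum_{k\ge1}\lambda^{2k}(1-w)^2=\frac{w(1-w)}\nu\le\frac w\nu.$$

Orthogonality of the noise terms therefore gives

$$\|D_{i,t}\|^2\le\eta^2\sigma^2\sum_{k\ge1}\big[W^{2k}(I-M)^2\big]_{ii}\le\frac{\eta^2\sigma^2M_{ii}}\nu=r_i^2. \tag{16}$$

For the remaining noise we have two bounds. First, $\sum_jM_{ij}^2=(M^2)_{ii}\le M_{ii}$. Second, $\eta^2\sigma^2M_{ij}\le\nu r_ir_j$, because $M$ is positive semidefinite. With (15), these give

$$\|\eta(M\xi_t)_i\|^2\le\eta^2\sigma^2\sum_jM_{ij}^2\le\nu r_i\min\{r_i,\ 8b_i\}. \tag{17}$$

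**Step 2: one step at one node.** Drop the indices and put $g=\nabla f(Y+D)$. Smoothness gives

$$f(Y)\le f(Y+D)-\langle g,D\rangle+\tfrac\mu2|D|^2.$$

Combine this with the second inequality in (8) at $Y+D$, and with $f(Y)\ge\frac\kappa2|Y|^2$. This yields

$$\langle g,Y\rangle\ge\frac\kappa2|Y|^2+\frac{|g|^2}{2\mu}-\frac\mu2|D|^2.$$

Since $\eta\le1/\mu$, it follows that

$$|Y-\eta g|^2\le(1-\eta\kappa)|Y|^2+\nu|D|^2.$$

The Lipschitz bounds give a second estimate,

$$|Y-\eta g|\le(1-\eta\kappa)|Y|+\nu|D|.$$

Suppose that $\|Y\|\le u$, where $u=9b+d$ and $d\ge0$. Put $u'=(1-\eta\kappa/2)u$. The new noise is orthogonal to $Y-\eta g$ in $L^2$, so (16) and (17) give

$$\|U\|^2\le(1-\eta\kappa)u^2+2\nu r^2,\qquad \|U\|^2\le(u'+\nu r)^2+8\nu rb.$$

The first inequality, with $\|U\|\le(\|U\|^2+u^2)/(2u)$, gives $\|U\|\le u'+\nu r^2/u$. The second, with $2u'\ge8b$, gives $\|U\|\le u'+2\nu r$. Moreover,

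$$\min\Big\{\frac{r^2}{9b},\,2r\Big\}\le\Big(\frac19+2\Big)\frac{r^2}{b+r}\le\frac94\Phi.$$

Hence

$$\|U\|\le9\Big[\Big(1-\frac{\eta\kappa}4\Big)b+\frac\nu4\Phi\Big]+\Big(1-\frac{\eta\kappa}2\Big)d. \tag{18}$$

**Step 3: induction.** Minkowski's inequality gives $\|Y_{i,t+1}\|\le\sum_jW_{ij}\|U_{j,t}\|$. By (18), (6) and induction on $t$,

$$\|Y_{i,t}\|\le9b_i+(1-\eta\kappa/2)^t\sum_j(W^t)_{ij}|X_{j,0}|.$$

Averaging over $i$ bounds $\|\bar X_t\|=\|\bar Y_t\|$. Adding (16) bounds $\|X_{i,t}\|$. ∎

## 6. Proof of Theorem 2(b)

With i.i.d. Gaussian noise, two copies of (3) driven by the same noise contract by the factor $1-\eta\kappa$ at each step. So the chain converges in quadratic Wasserstein distance to a unique stationary law. In this section $X$ has that law, and we write $X_i=(x_i,z_i)$.

### Every node fluctuates on the scale $r_i$

The next proof is a discrete version of the change-of-measure argument behind Wang's shift Harnack inequalities [12].

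**Lemma 6.** For any $f_1,\dots,f_N\in\mathcal F_m$ with $m\ge2$, we have $\mathbb E|z_i|\ge r_i/24$.

*Proof.* Let $G$ apply $y\mapsto y-\eta\nabla f_j(y)$ at each node $j$. The states before mixing form a stationary chain

$$V_t=G(WV_{t-1})-\eta\xi_t,$$

and $WV_t$ has the law of $X$.

Put $q=\sqrt{1-\nu}$ and $\Gamma=(I-q^2W^2)^{-1}$. Then $W^2\Gamma=M/\nu$ and $0\preceq\nu\Gamma\preceq I$. The map $G-q\,\mathrm{id}$ is the gradient of a function with curvature in $[1-q-\nu,\ 1-q]\subset[-\nu,\nu]$. It is therefore $\nu$-Lipschitz.

Fix a node $i$ with basis vector $e_i\in\mathbb R^N$, a unit vector $e\in\mathbb R^m$, and a horizon $T$. Put $\ell=r_i/(2\sqrt m)$ and $c=\ell\nu/M_{ii}$. Define

$$d_0=0,\qquad d_t=c\,(qW)^{T-t}W\Gamma e_i\quad(1\le t\le T).$$

Then $(Wd_T)_i=\ell$. For $t\ge2$ we have $d_t-qWd_{t-1}=c(qW)^{T-t}We_i$. Also $d_1\to0$ as $T\to\infty$. Summing geometric series gives

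$$\sum_{t=1}^T|d_t-qWd_{t-1}|^2\le\frac{c^2M_{ii}}\nu+o(1),\qquad \nu^2\sum_{t=1}^T|d_t|^2\le c^2\nu^2(W^2\Gamma^3)_{ii}\le\frac{c^2M_{ii}}\nu.$$

Compare the laws of the paths $(V_t+d_t\otimes e)_{0\le t\le T}$ and $(V_t)_{0\le t\le T}$. They have the same initial law, and Gaussian transitions with covariance $\eta^2\sigma^2I/m$. From any given state, their transition means at step $t$ differ by at most $|d_t-qWd_{t-1}|+\nu|d_{t-1}|$. By the chain rule, their relative entropy is at most

$$\frac m{2\eta^2\sigma^2}\cdot\frac{4c^2M_{ii}}\nu+o(1)=\frac{2m\ell^2}{r_i^2}+o(1)=\frac12+o(1).$$

Let $\zeta=\langle X_i,e\rangle$. Apply Pinsker's inequality and let $T\to\infty$. The laws of $\zeta$ and $\zeta+\ell$ are then within total variation distance $1/2$. Hence

$$\mathbb P(|\zeta|<\ell/2)\le\tfrac12+\mathbb P(|\zeta+\ell|<\ell/2)\le\tfrac12+\mathbb P(|\zeta|\ge\ell/2).$$

Thus $\mathbb P(|\zeta|\ge\ell/2)\ge1/4$, and $\mathbb E|\zeta|\ge r_i/(16\sqrt m)$.

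Apply this to each coordinate of $z_i$. Jensen's inequality for the vector of absolute values gives

$$\mathbb E|z_i|\ge\sqrt{m-1}\,\frac{r_i}{16\sqrt m}\ge\frac{r_i}{24}.\qquad∎$$

### Fluctuation forces bias

Let each $f_i$ have the form (9), with all $\varepsilon_j\le1$. The parameters may depend on $i$. Put $u_i=\mathbb Ex_i$. Since $\|\bar X\|\ge\bar u$, it suffices to bound $\bar u$ from below.

Take expectations in the first coordinate of (3). Using (10), Jensen's inequality, Lemma 6 and $\delta\ge\mu/2$, we get

$$u\ge W\big[(1-\eta\kappa)u+\eta\psi(u)\big],\qquad \psi_i(v)=\frac\mu4\sum_j\omega_j\varepsilon_j\Big(\frac{r_i}{24}-\varepsilon_jv\Big)_+. \tag{19}$$

Here $\psi(u)$ is the vector with entries $\psi_i(u_i)$.

**Lower bound 2.** Use the single cone $\varepsilon=Q^{-1/2}$ at every node. Averaging (19) gives

$$\kappa\bar u\ge\frac{\kappa\sqrt Q\,\bar r}{96}-\frac{\kappa\bar u}4.$$

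So $\bar u\ge\sqrt Q\,\bar r/120$.

**Comparison with $b$.** For $\gamma>0$ put

$$\chi_i=\min\{\psi_i(\gamma b_i),\ \gamma\mu\Phi_i/4\}.$$

We claim that

$$\kappa\bar u\ge\operatorname{av}(\chi). \tag{20}$$

Let $\tilde u=\min\{u,\gamma b\}$. Each $\psi_i$ is nonincreasing and $\mu/4$-Lipschitz, and $\eta\kappa\le1/2$. So the map $v\mapsto(1-\eta\kappa)v+\eta\psi_i(v)$ is nondecreasing. By (19),

$$u\ge W[(1-\eta\kappa)\tilde u+\eta\psi(\tilde u)]\ge W[(1-\eta\kappa)\tilde u+\eta\chi].$$

By (6), $\gamma b$ is also at least the last expression. Hence so is $\tilde u$. Averaging gives $\kappa\operatorname{av}(\tilde u)\ge\operatorname{av}(\chi)$, which proves (20).

**Lower bound 3.** At node $i$ use the single cone $\varepsilon=r_i/(b_i+r_i)$, and take $\gamma=1/48$. Since $\varepsilon b_i\le r_i$,

$$\psi_i(\gamma b_i)\ge\frac{\mu\varepsilon r_i}{192}=\frac{\gamma\mu\Phi_i}4.$$

Now (20) and (15) give $\bar u\ge\beta/192$.

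**Lower bound 1.** At every node use $\varepsilon_j=2^{-j}$ for $0\le j\le J$, with $\omega_0=1/2$ and $\omega_j=1/(2J)$ for $j\ge1$. Take $\gamma=1/(48\sqrt J)$ and put $k_i=b_i/(\sqrt J\,r_i)$. Then

$$\psi_i(\gamma b_i)=\frac{\mu r_i}{96}\sum_j\omega_j\varepsilon_j\Big(1-\frac{\varepsilon_jk_i}2\Big)_+.$$

Call node $i$ *active* if $b_i\le2^Jr_i$. There are two cases for an active node.

- If $k_i\le1$, the term $j=0$ gives $\psi_i(\gamma b_i)\ge\mu r_i/384\ge\gamma\mu\Phi_i/8$.
- If $1<k_i\le2^J$, choose $j\in\{1,\dots,J\}$ with $1/(2k_i)<\varepsilon_j\le1/k_i$. That term gives
$$\psi_i(\gamma b_i)\ge\frac{\mu r_i}{768Jk_i}=\frac{\gamma\mu r_i^2}{16b_i}\ge\frac{\gamma\mu\Phi_i}{16}.$$

So $\chi_i\ge\gamma\mu\Phi_i/16$ at every active node.

At an inactive node, $b_i^2>2Qr_i^2$, so $\mu\Phi_i\le\mu r_i^2/b_i\le\kappa b_i/2$. By (15), the active nodes therefore carry at least half of $\sum_i\mu\Phi_i=N\kappa\beta$. Since $\chi\ge0$, (20) gives

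$$\bar u\ge\frac{\gamma\beta}{32}=\frac\beta{1536\sqrt J}.\qquad∎$$

## 7. Proofs of the corollaries

**Proof of Corollary 3.** Partition the nodes into $n$ nonempty blocks. Let $\Pi$ average within blocks, and let $\Pi_0$ average over all nodes. Put $p=\nu/4$ and

$$W=(1-p)\Pi+p\Pi_0.$$

All entries of $W$ are positive. Its eigenvalues are $1$, then $1-p$ with multiplicity $n-1$, and otherwise $0$. They do not depend on the block sizes.

We have $M=(1-w)\Pi_0+w\Pi$, where

$$w=\frac{\nu(1-p)^2}{1-(1-\nu)(1-p)^2}\in[\tfrac13,1].$$

If node $i$ lies in a block of size $n_i$, it follows that $1/(3n_i)\le M_{ii}\le1/n_i$.

For the first matrix, use $n$ blocks of size $n$. Then $Q\bar r^2\ge\eta\sigma^2/(3\kappa n)$, and lower bound 2 gives the first claim.

For the second matrix, use $n-1$ singletons and one large block. Then $\sum_i\sqrt{M_{ii}}\le2n$, so $\bar r^2\le4\eta\sigma^2/(\mu N)$. By Theorem 2(a) and (7), the mean squared error is at most $81Q^2\bar r^2\le324Q\eta\sigma^2/(\kappa N)$. ∎

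**Proof of Corollary 4.** Apply Theorem 2 with $W=I-\eta A$ and Gaussian noise with $\sigma^2=2m\theta/\eta$. For small $\eta$, this $W$ is stochastic. As $\eta\to0$, we have $M\to\mu(\mu I+2A)^{-1}$, so $r$ converges to the stated vector.

Equation (6) now reads $4Ab=W(\mu\Phi-\kappa b)$. Its solutions are bounded by (7), and every limit point solves the stated equation.

That equation has at most one nonnegative solution. Indeed, suppose the difference of two solutions had a positive maximum at node $i$. At that node the difference of the left sides would be positive, and the difference of the right sides negative. So $b$ and $\beta$ converge to the stated values.

It remains to show that the stationary errors converge. Recursion (3) is the Euler–Maruyama scheme with drift $-Ay-W(\nabla f(y_i))_i$ and diffusion matrix $\sqrt{2\theta}\,W$. These coefficients are uniformly Lipschitz, and differ from those of (1) by $O(\eta)(1+|y|)$. So, started from $0$, the scheme converges to (1) in $L^2$ at each fixed time $t$.

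The stationary second moment of the scheme satisfies $\|X\|^2\le(1-\eta\kappa)\|X\|^2+2Nm\theta\eta$, so it is at most $2Nm\theta/\kappa$. By contraction, at time $t$ both processes are within $O(e^{-\kappa t})$ of stationary copies in $L^2$, uniformly in $\eta$. Letting $\eta\to0$ and then $t\to\infty$ shows that the stationary errors converge.

The objectives in lower bounds 1 and 2 do not depend on $\eta$, so all the stated bounds pass to the limit. ∎
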